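# Nonlinear argumental oscillators: the law of the final regime, uniformly in damping and excitation frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** An argumental Duffing oscillator is launched with random energy and random excitation phase. The probability that it converges to each stable periodic regime is calculated explicitly, to leading order in the excitation amplitude $A$. The calculation concerns the original, non-averaged equation over infinite time. The total capture probability has the scale $\sqrt A$, and the sum of all errors is proved to be $o(\sqrt A)$. This estimate is uniform in the damping, which may be arbitrarily small compared with $A$. It is also uniform in the excitation frequency, hence in the number of competing regimes. All other sustained motions in the energy range considered have probability $o(\sqrt A)$. At high frequency, the final energy has a continuous limit law, expressed through the Fourier transform of the space-modulating function.

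## 1 Introduction

In 1938, Béthenod [1] described a pendulum kept in motion by an alternating current of much higher frequency, which acted on only a short part of the swing. Penner and his colleagues [2] later studied such "argumental" oscillations. The Doubochinskis [3] explained their discrete amplitudes by averaging, and Damgov and Popov [4] explored the coexisting attractors.

In 2016, Cintra and Argoul [5] asked how likely the oscillator is to reach a given amplitude. They averaged the equation near one resonance and replaced the trapping region, which they called the ovoid, by an ellipse. They then compared its area with that of an annulus. Their formula has no error estimate, and it leaves out the motions that start above the ovoid and fall into it later.

Capture into resonance also has a general theory, going back to Arnold [6] and to Goldreich and Peale [7]; see also Henrard [8]. It expresses a capture probability as a ratio of phase fluxes. The closest results to the present paper are Neishtadt's on two-frequency systems [9, 10], extended to separatrices by Neishtadt and Okunev [11]. They include asymptotic capture formulas and bounds on the captured measure. There, a single small parameter multiplies a fixed perturbation, and the motion is followed for a time of the order of its inverse. For an argumental oscillator, this means a fixed frequency and a damping proportional to $A$.

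Weaker damping is harder to treat, because further attractors appear and orbits can linger in chaotic layers. Lieberman and Tsang [12] described absorption by islands statistically in that situation. Bartuccelli, Deane and Gentile [13] observed numerically, for a forced cubic oscillator, that basin areas level off as the friction decreases.

This paper proves a capture law with no lower bound on the damping and no upper bound on the frequency, and it identifies the attractor finally reached. The flux rule for one isolated resonance is due to the authors above. What is new is its proof over this whole parameter range, where an orbit may cross arbitrarily many resonances.

## 2 Canonical equation of motion.

### 2.1 The model.

In reduced time $\tau$, the equation is
$$\ddot\alpha+2\beta\dot\alpha+\alpha+\mu\alpha^3=A\,h(\lambda\alpha)\,(c_0+\sin\varphi),\qquad \varphi=\lambda\tau+\varphi_0, \tag{1}$$
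with $\mu\ne0$, $\lambda\ge1$ and $A,\beta>0$. The real function $h$ is holomorphic in a strip around the real axis, where $|h(x)|\le C(1+|x|)^{-2}$.

The two smooth models of [5] are included, with $\kappa=\gamma/\lambda^2$, where $\gamma$ is their localization parameter.

- Type B has $h(x)=(1-\kappa x^2)/(1+\kappa x^2)^2$ and $c_0=0$.
- Type A has $h(x)=x/(1+\kappa x^2)^3$ and $c_0=1$. Here $\lambda$ is twice the frequency of the current, and $A$ is the amplitude of [5] divided by $2\lambda$.

The scaling $h(\lambda\alpha)$ keeps the time spent in the interaction zone comparable to the excitation period. The main example of [5] has $\lambda\approx100$, $\kappa\approx1$ and $2\beta\lambda/A\approx0.4$.

### 2.2 The free oscillator and its resonances.

Let $E=\dot\alpha^2/2+\alpha^2/2+\mu\alpha^4/4$. Free oscillations exist for $0<E<E_*$, where $E_*=\infty$ if $\mu>0$ and $E_*=1/(4|\mu|)$ if $\mu<0$. Let $\alpha_E(\tau)$ be the one with $\alpha_E(0)=0$ and $\dot\alpha_E(0)>0$.

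Denote its period by $T(E)$ and the area it encloses by $J(E)$, so that $J'=T$. In terms of the amplitude $a$,
$$T=4\int_0^{\pi/2}\Big[1+\tfrac{\mu}{2}a^2(1+\sin^2\chi)\Big]^{-1/2}d\chi ,$$
which shows that $T'\ne0$.

The resonant energies $E_n$ solve $\lambda T(E_n)=2\pi n$. We write $T_n,T_n',J_n$ for values at $E_n$, and put
$$k(E)=\lambda\int_0^{T(E)}\dot\alpha_E\,h(\lambda\alpha_E)\,e^{i\lambda\tau}\,d\tau,\qquad g_n=|k(E_n)|,\qquad r_n=\frac{2\beta\lambda J_n}{A\,g_n}. \tag{2}$$
Note that $g_n\le2\|h\|_{L^1}$. For $0\le r<1$ and $\psi_0=\arcsin r$, define
$$\Sigma(r)=2\sqrt2\int_{\psi_0}^{\psi_0+2\pi}\big[\cos\psi_0-\cos\psi-r(\psi-\psi_0)\big]_+^{1/2}\,d\psi . \tag{3}$$
Put $\Sigma(r)=0$ for $1\le r\le\infty$. This function is continuous, and $\Sigma(0)=16$.

### 2.3 Random launch.

Fix $0<E_-<E_+<E_*$ and a Lipschitz probability density $f$ on $\mathbb R$, supported in $[E_-,E_+]$. The initial energy $E$ has density $f$, and $\varphi_0$ is uniform and independent of $E$. The initial state is $(\alpha_E,\dot\alpha_E)(s_0T(E))$, with any $s_0\in[0,1]$. For instance, $s_0=1/4$ is a release from rest.

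A *regime of order $n$* is an asymptotically stable solution of period $2\pi n/\lambda$ that makes one oscillation per period and has $|E-E_n|\le\sqrt A/\lambda$.

Let $P_n$ be the probability of converging to a regime of order $n$. Let $P_{\rm other}$ be the probability that $\limsup_{\tau\to\infty}E\ge E_-$ while the motion converges to no regime of any order.

## 3 Calculus workflow.

The aim is the following result.

**Theorem.** *Fix $\mu,h,c_0,f$ and any $C_0>0$. Put*
$$\pi_n=\frac{\sqrt A}{2\pi\lambda}\sqrt{\frac{g_n}{|T'_n|}}\;\Sigma(r_n)\left[f(E_n)+\frac{T_n}{J_n}\int_{E_n}^{E_+}f(E)\,dE\right]. \tag{4}$$
*Then, as $A\to0$,*
$$\sum_{n:\;E_-\le E_n\le E_+}|P_n-\pi_n|\;+\;P_{\rm other}=o(\sqrt A), \tag{5}$$
*uniformly for $\lambda\ge1$, $0<2\beta\lambda\le C_0A$ and $s_0\in[0,1]$.*

For large $C_0$, this range includes every damping for which some $r_n<1$. The first term in the bracket counts launches inside the ovoid. The second is the upstream basin omitted in [5], and it has the same order.

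The first two steps use classical tools, with constants independent of $\lambda$.

- The first step reduces (1) to a weakly dissipative twist map.
- The second constructs invariant curves of the undamped map between the resonances. Treating the regions outside and inside resonances separately is usual in KAM theory; see [14].

The contribution lies in the other three.

- The third step derives an integral equation for the area of any basin. The damping cancels from it.
- The fourth shows that the central regime attracts nearly all of its ovoid, and that little else is retained near the resonance.
- The fifth combines these facts. It needs no independence between successive resonance crossings.

The constants $c$, $C$ and those in $O(\cdot)$ depend only on the fixed data. Every $o(\cdot)$ refers to $A\to0$.

## 4 First step: building the return map.

Put
$$b=2\beta\lambda,\qquad p=\lambda E,\qquad \Omega(p)=\lambda T(p/\lambda).$$
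We also regard $T,J,k$ as functions of $p$; the symbol $T'$ still means $dT/dE$.

We work in the strip $p\in\lambda\mathcal E$, where $\mathcal E\subset(0,E_*)$ is a compact interval containing $[E_-,E_+]$ in its interior. Since $d\Omega/dp=T'$, the strip contains $O(\lambda)$ resonances $p_n=\lambda E_n$, at mutual distances at least $c$. We write $z=(p,\varphi)$ and $dz=dp\,d\varphi/2\pi$, and $|B|$ is the corresponding area of a set $B$.

Let $X(E,s)=\alpha_E(sT(E))$, and use the coordinates $\alpha=X$, $\dot\alpha=X_s/T$. The perturbing force is
$$F=-2\beta\dot\alpha+Ah(\lambda X)(c_0+\sin\varphi).$$
From $\dot E=\dot\alpha F$ and $\dot\alpha=X_E\dot E+X_s\dot s$ we get $T\dot s=1-X_EF$. Hence
$$\frac{dp}{ds}=\frac{\lambda X_sF}{1-X_EF},\qquad \frac{d\varphi}{ds}=\frac{\lambda T}{1-X_EF}. \tag{6}$$

Keep $s$ real. Let $p$ and $\varphi$ have small imaginary parts, and let $A,b$ be small complex numbers. Then $|\operatorname{Im}\lambda X|$ and $|\operatorname{Im}\Omega|$ are at most $C|\operatorname{Im}p|$. Moreover $X/\sin2\pi s$ is analytic and has no zeros, so $|X_E|\le C|X|$. The decay of $h$ gives
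$$|\lambda X_EF|\le C(|A|+|b|),\qquad |\lambda F|\le C(|A|+|b|)\Big(1+\frac{\lambda}{(1+\lambda|\sin2\pi s|)^2}\Big).$$
The integral of the last factor over $[0,1]$ is bounded independently of $\lambda$. So the flight from $s_0$ to $s\le1$ is holomorphic on a complex neighbourhood of fixed size, and it has the form
$$(p,\varphi)\mapsto\big(p,\ \varphi+(s-s_0)\Omega(p)\big)+O(|A|+|b|). \tag{7}$$

Let $\mathcal P_b=\mathcal P$ be the return map to the section $\alpha=0$, $\dot\alpha>0$. The first-order change of $p$ is obtained by integrating (6) along the free motion. The term in $c_0$ drops out because $\oint h(\lambda\alpha)\,d\alpha=0$. Cauchy's estimates in $(A,b)$ then give
$$\begin{aligned}p_1&=p-bJ+A\operatorname{Im}(ke^{i\varphi})+O(|A|^2+|b|^2),\\ \varphi_1&=\varphi+\Omega(p)+O(|A|+|b|).\end{aligned} \tag{8}$$
Here and below, real and imaginary parts are taken on the real domain and then continued analytically. The estimates may therefore be differentiated.

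In $(\alpha,\dot\alpha,\varphi)$ the flow has divergence $-2\beta$, and its flux through the section is $dE\,d\varphi$. By Liouville's formula,
$$\det D\mathcal P=e^{-b\tau_1/\lambda},\qquad \tau_1=\frac{\varphi_1-\varphi}{\lambda}=T+O\Big(\frac{|A|+|b|}{\lambda}\Big). \tag{9}$$

For $b=0$ the system is Hamiltonian, and its Poincaré–Cartan form equals $-E\,d\tau$ on the section. Thus $Q=\mathcal P_0$ preserves area and is *exact*: it preserves $\oint p\,d\varphi$.

From now on, $0<b\le C_0A$.

## 5 Second step: invariant curves of the undamped map.

### 5.1 The KAM theorem.

We use the following form of the KAM theorem for maps.

**Theorem K.** *Fix a compact interval $\mathcal I$ and constants $\rho_1,C_1>0$. Let $0<\delta\le1$ and $\omega_0\in\mathbb R$. Consider a real analytic, exact, area-preserving map*
$$y_1=y+\delta f_1(y,\chi),\qquad \chi_1=\chi+\omega_0+\delta\omega(y)+\delta f_2(y,\chi).$$
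*Suppose that $C_1^{-1}\le|\omega'|\le C_1$ and $|f_1|,|f_2|\le\eta$ on the complex $\rho_1$-neighbourhood of $\mathcal I\times\mathbb T$.*

*If $\eta$ is small enough, a compact union of invariant curves covers $\mathcal I\times\mathbb T$ except for an area $O(\eta^{1/3})$. Each curve has a parametrization in which an iterate of the map is an irrational rotation. This parametrization is $O(\eta^{1/3})$-close in $C^1$ to a circle $\chi\mapsto(y_0,\chi)$. The constants depend only on $\mathcal I,\rho_1,C_1$.*

For $\delta=1$ this is Shang's theorem [15] in one degree of freedom, with Diophantine constant $\eta^{1/3}$. For smaller $\delta$, apply that case to the iterate of order $N=\lceil1/\delta\rceil$. On a smaller fixed neighbourhood, this iterate is $O(\eta)$-close to a twist of size one.

A curve $\Gamma$ obtained for an iterate is invariant under the map itself. Indeed, $\Gamma$ meets its image by exactness. The intersection is closed and invariant under an irrational rotation, so it is all of $\Gamma$.

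We call these curves *KAM curves*. Any two are equal or disjoint, and each carries a unique invariant probability, whose mean we denote by $\langle\cdot\rangle_\Gamma$. If $\mathcal K'$ is a Borel union of KAM curves and $\Gamma(z)$ is the curve through $z$, then
$$\int_{\mathcal K'}u\,dz=\int_{\mathcal K'}\langle u\rangle_{\Gamma(z)}\,dz. \tag{10}$$
For continuous $u$, this follows from area preservation and the convergence of time averages. Both sides define measures, so it holds for every bounded Borel $u$.

### 5.2 Curves between the resonances.

Fix a large number $L$ and put $\epsilon=L^{-1/3}$. We let $A\to0$ first and $L\to\infty$ at the end. The constants $C$ do not depend on $L$. The *resonance bands* are
$$R_n=\{|p-p_n|<L\sqrt A\}.$$

Let $Q_0(p,\varphi)=(p,\varphi+\Omega(p))$, and write $X_W=(-W_\varphi,W_p)$ for a Hamiltonian vector field. By exactness and (8),
$$Q_0^{-1}Q=\mathrm{id}+AX_W+O(A^2),\qquad W=W_0(p)+\operatorname{Re}(ke^{i\varphi}),\qquad W_0'=O(1).$$

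Take $p_*$ outside the bands. Let $d$ be the smaller of $1$ and its distance to the resonances, and put
$$p=p_*+d\,y,\qquad \xi=A/d^2\le L^{-2}.$$
For complex $|y|<c$ we have $|e^{\pm i\Omega}-1|\ge cd$. The function
$$S=\operatorname{Re}\frac{ke^{i\varphi}}{e^{i\Omega}-1}$$
satisfies $S\circ Q_0=S+W-W_0$.

In the variables $(y,\varphi)$, the fields $AX_S$ and $AX_W$ are $O(\xi)$ and $O(d\xi)$ respectively, together with their derivatives. Let $\Phi$ be the time-$A$ flow of $S$. Then $\widetilde\Phi=Q_0^{-1}\Phi Q_0$ is the time-$A$ flow of $S\circ Q_0$, and
$$\widetilde\Phi=\Phi+AX_{W-W_0}+O(d\xi^2),\qquad Q_0^{-1}Q\Phi=\Phi+AX_W+O(d\xi^2).$$
Consequently
$$\Phi^{-1}Q\Phi=Q_0\,\widetilde\Phi^{-1}(Q_0^{-1}Q\Phi)=Q_0\circ\big(\mathrm{id}+AX_{W_0}+O(d\xi^2)\big).$$

The twist of this map in $y$ is $d\,(T'+O(A))$. Theorem K applies with $\delta=d$ and $\eta=C\xi^2$. After applying $\Phi$, the curves are $O(\xi^{2/3})$-close to circles in $(y,\varphi)$. In $(p,\varphi)$, their slopes and the uncovered area are therefore $O(A^{2/3}d^{-1/3})$.

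Each unit interval of $p$, with the bands removed, is covered by $O(1)$ such intervals for each dyadic size $d\ge L\sqrt A$. The sum of $A^{2/3}d^{-1/3}$ over these sizes is at most $C\epsilon\sqrt A$. We discard the curves whose reference circle lies in a band. This proves:

**Lemma 1.** *There is a compact union $\mathcal K$ of KAM curves of $Q$ with the following properties.*

*(a) Each curve is a graph over $\varphi$ with slope $O(\epsilon\sqrt A)$. Its invariant probability is $(1+O(\epsilon))\,d\varphi/2\pi$.*

*(b) $|\mathcal K\cap R_n|\le C\epsilon\sqrt A$ for each $n$.*

*(c) Over any unit interval of $p$, the points lying neither in $\mathcal K$ nor in a band have area at most $C\epsilon\sqrt A$.*

## 6 Third step: an integral equation for the basins.

### 6.1 An exact flux identity.

Suppose that $\mathcal P=\widetilde Q\circ D_1$. Here $\widetilde Q$ preserves area, and $(D_t)_{0\le t\le1}$ is a smooth isotopy starting at the identity, with velocity field $Y_t$. Let $G$ be a bounded $\widetilde Q$-invariant domain with $C^1$ boundary and outer normal $\mathbf n$.

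For smooth $v$, the function $v_t=v\circ D_t^{-1}$ satisfies
$$\frac d{dt}\int_Gv_t=\int_Gv_t\operatorname{div}Y_t-\int_{\partial G}v_t\,Y_t\cdot\mathbf n .$$
After integration in $t$, this is an identity between finite signed measures acting on $v$. It therefore holds for the indicator of any Borel set $B$.

Assume that $z\in B\iff\mathcal Pz\in B$ whenever $D_1z\in G$. Then $G\cap D_1B=\widetilde Q^{-1}(G\cap B)$, which has the same area as $G\cap B$. We obtain
$$\int_0^1dt\int_{G\cap D_tB}\operatorname{div}Y_t=\int_0^1dt\int_{\partial G\cap D_tB}Y_t\cdot\mathbf n . \tag{11}$$
No regularity of $B$ is required.

### 6.2 Flux across an invariant graph.

Take $\widetilde Q=Q$ and $D_t=Q^{-1}\mathcal P_{tb}$. Differentiating (8) and (9) with respect to $b$ gives
$$Y_t=b\,\big(-J+O(A),\ O(1)\big),\qquad \operatorname{div}Y_t=-\frac b\lambda\,\big(T+O(A)\big). \tag{12}$$
So $Y_t$ crosses every graph of small slope downwards. In particular, $\mathcal P$ cannot carry a point upwards across a curve of $\mathcal K$.

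Choose curves $\Gamma_0<\Gamma_-$ of $\mathcal K$ below the level $\lambda E_-$, and a curve $\Gamma_+$ above the level $\lambda E_+$. Take them at distance at least $c$ from each other, from these levels, from the resonances and from the edges of the strip.

Let $B^*$ be the set of points whose forward orbit stays strictly between $\Gamma_-$ and $\Gamma_+$. Any other orbit starting below $\Gamma_+$ passes below $\Gamma_-$. It then has $\limsup E<E_-$: by (7), it cannot climb through the strip without meeting the section below $\Gamma_-$.

Let $B_n\subset B^*$ consist of the points converging to a regime of order $n$. In this section, $B$ is either $B^*$ or one of the $B_n$. Then $z\in B\iff\mathcal Pz\in B$ for all $z$ below $\Gamma_+$. Put
$$u=\int_0^1\mathbf 1_{D_tB}\,dt,\qquad M(p)=\int_{\{p'<p\}}u\,T\,dz,\qquad m_B(p)=\int_{B\cap\{p'<p\}}T\,dz,$$
where $p'$ is the height of $z$.

The maps $D_t$ move points by $O(A)$ and have Jacobian $1+O(A)$. Hence
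$$M=(1+O(A))\,m_B+O(A). \tag{13}$$
Likewise, over a horizontal band of height at most $1$, the integral of $u$ equals the area of $B$ in that band, up to $O(A)$.

From now on, all levels and curves lie at a fixed positive distance below $\Gamma_+$. Let $\Gamma$ be any $Q$-invariant graph with slope $o(1)$. Apply (11) to the domain between $\Gamma_0$ and $\Gamma$. The sets $D_tB$ miss $\Gamma_0$, and both integrands have constant sign. By (12), **the factor $b$ cancels**, leaving
$$\int_\Gamma u\,\frac{d\varphi}{2\pi}=\frac{1+o(1)}{\lambda J}\int_{\text{below }\Gamma}u\,T\,dz. \tag{14}$$
Here $J$ is evaluated at any point of $\Gamma$. For curves below $\Gamma_0$, both sides vanish.

### 6.3 The integral equation and its solution.

By (14) and Lemma 1(a), a point $z\in\mathcal K$ of height $p'$ satisfies
$$\langle uT\rangle_{\Gamma(z)}=(1+O(\epsilon))\,\frac{T}{\lambda J}\,\big(M(p')+O(\epsilon\sqrt A)\big).$$

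Apply (10) to the union of the curves of mean height less than $p$. This union differs from $\mathcal K\cap\{p'<p\}$ by an area $O(\epsilon\sqrt A)$. Note that $M$ is nondecreasing and that $T\,dp/(\lambda J)=d\ln J$ has bounded integral.

The complement of $\mathcal K$ has area at most $CL\lambda\sqrt A$. Extending the integral of $TM/(\lambda J)$ over that complement costs at most $CL\sqrt A\,M(p)$, which is below $\epsilon M(p)$ for small $A$. Therefore
$$M(p)=N(p)+\int^pM\,d\ln J+e(p),\qquad N(p)=\int_{\{p'<p\}\setminus\mathcal K}uT\,dz,$$
with $|e(p)|\le C\epsilon(M(p)+\sqrt A)$. The integrals start at the bottom of the strip.

This Volterra equation has the solution
$$M=N+e+J\int^p(N+e)\,\frac{dJ}{J^2}.$$
Integrating the term in $N$ by parts and using (13), we obtain:

**Lemma 2.** *For $L$ large and $A$ small,*
$$m_B(p)=J(p)\int_{\{p'<p\}\setminus\mathcal K}u\,\frac TJ\,dz+O\big(\epsilon\,(m_B(p)+\sqrt A)\big). \tag{15}$$

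In particular $m_{B^*}\le CL\lambda\sqrt A$. Inserting this bound into (14) gives
$$\int_\Gamma u\,d\varphi=o(1) \tag{16}$$
for every $Q$-invariant graph $\Gamma$ with slope $o(1)$.

## 7 Fourth step: inside a resonance band.

### 7.1 The ovoid.

Let $\mathcal N$ be the set of $n$ for which $p_n$ lies above $\Gamma_-$ and $p_n\le\lambda E_+$. For $n\in\mathcal N$, put
$$p=p_n+\sqrt A\,y,\qquad \psi=\varphi+\arg k(E_n),\qquad (w,g,q)=(T_n',\ g_n,\ bJ_n/A).$$
The argument is arbitrary if $g_n=0$. By (8), for bounded $y$ we have $\mathcal P=\mathrm{id}+\sqrt A\,V+O(A)$, where $V$ is the field of a pendulum with constant torque:
$$y'=g\sin\psi-q,\qquad \psi'=wy. \tag{17}$$

Replacing $\psi$ by $\pi-\psi$ if necessary, we take $w>0$. The energy of (17) is $wy^2/2+U(\psi)$, with $U=g\cos\psi+q\psi$.

If $r_n=q/g<1$, there is a saddle at $\psi_0=\arcsin r_n$ and a centre at $\pi-\psi_0$. The *ovoid* $\Lambda_n$ is the region of oscillations around this centre. Otherwise $\Lambda_n$ is empty. Integration along the separatrix gives
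$$|\Lambda_n|=\frac{\sqrt A}{2\pi}\sqrt{\frac{g_n}{|T_n'|}}\;\Sigma(r_n). \tag{18}$$
For large $L$, we have $\Lambda_n\subset R_n$.

**Lemma 3.** *Uniformly in $\lambda$, $b$ and $n\in\mathcal N$:*

*(a) $|B^*\cap R_n|\le|\Lambda_n|+(C\epsilon+o(1))\sqrt A$;*

*(b) $|\Lambda_n\setminus B_n|=o(\sqrt A)$.*

The triples $(w,g,q)$ range over a compact set on which $w\ne0$. It thus suffices to prove the lemma along sequences with $A\to0$ on which they converge. Below, (17) has the limit parameters.

The rescaled ovoids converge in measure to the limit ovoid. By the convergence of Euler's method, $\mathcal P^{\lfloor t_0/\sqrt A\rfloor}$ tends to the time-$t_0$ map of (17), for each fixed $t_0$. This convergence is uniform on a complex neighbourhood of any compact real set.

### 7.2 Outside the ovoid: proof of (a).

Let $u$ be the function associated with $B^*$.

**Case $q>0$.** The successive maxima of $U$, if there are any, increase with $\psi$. So a motion of (17) with non-critical energy either stays in the ovoid or has $y\to-\infty$.

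By Egorov's theorem, the latter convergence is uniform on a compact set that fills $\{|y|\le L\}$ outside the ovoid, up to an arbitrarily small area. For suitable fixed $t_0$ and $L'$, the map $\mathcal P^{\lfloor t_0/\sqrt A\rfloor}$ sends this set into the band $-L'<y<-2L$. It sends $B^*$ into $B^*$ and has Jacobian $1-o(1)$.

In that band, the integral of $u$ over $\mathcal K$ is $o(\sqrt A)$, by (10) and (16). The remainder has area at most $C\epsilon\sqrt A$, by Lemma 1(c). So $B^*$ occupies an area at most $(C\epsilon+o(1))\sqrt A$ there, and (a) follows.

**Case $q=0$.** Now the iterates of $Q$ also converge to the flow of (17). Almost every point outside the ovoid lies on a rotating orbit. At energy $\mathsf h>g$, its period is
$$\int_0^{2\pi}\big[2w(\mathsf h-g\cos\psi)\big]^{-1/2}d\psi,$$
whose derivative in $\mathsf h$ does not vanish. This includes the case $g=0$.

On any compact family of rotating orbits, apply Theorem K to $Q^{\lfloor1/\sqrt A\rfloor}$, in the action–angle variables of (17). The resulting KAM curves cover the family except for an area $o(\sqrt A)$. They are graphs with slope $o(1)$ in $(p,\varphi)$, and their invariant probabilities have bounded densities. By (10) and (16), the integral of $u$ over them is $o(\sqrt A)$. Exhausting the rotating region gives (a).

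### 7.3 Inside the ovoid: proof of (b).

We may assume $r=q/g<1$, since otherwise the limit ovoid is empty.

**The central regime.** In the ovoid, use the action–angle variables of (17) in Cartesian form $\zeta\in\mathbb C$. This classical chart preserves area and is real analytic, including at the centre. The system becomes $\zeta'=i\omega(|\zeta|^2)\zeta$.

By the usual formula for an anharmonic oscillator, $\omega'(0)$ is a nonzero multiple of the value at the centre of
$$3U''U''''-5(U''')^2=-g^2(3+2r^2).$$
So $\omega'(0)\ne0$, and the zeros of $\omega'$ are isolated.

The implicit function theorem, applied to $(\mathcal P-\mathrm{id})/\sqrt A$, gives a fixed point tending to the centre. Its multipliers are $1\pm i\sqrt A\,\omega(0)+o(\sqrt A)$. They are complex conjugates, and their product is less than $1$ by (9). The fixed point is therefore a regime of order $n$.

After an affine area-preserving change tending to the identity, this point is $\zeta=0$ and $D\mathcal P(0)$ is a multiple of a rotation. Fix a closed disc $|\zeta|\le\varrho_0$ in the ovoid. We work on a slightly larger disc.

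**A radial factorization.** By (9), the Jacobian $j$ of $\mathcal P$ satisfies
$$\ln j(\zeta)=-\beta'(1+\theta(\zeta)),\qquad \beta'=2\beta\tau_1(0)=O(A).$$
The function $\theta$ vanishes at $0$ and tends to zero on a fixed complex neighbourhood of the disc. Hence $|\theta(\zeta)|\le o(1)|\zeta|$.

Define a new isotopy by
$$D_t(\zeta)=\zeta\Big(\int_0^12s\,j(s\zeta)^t\,ds\Big)^{1/2}.$$
In the coordinates $I=|\zeta|^2$ and $\chi=\arg\zeta$, it fixes $\chi$ and sends $I$ to $\int_0^Ij^t\,dI'$. Its Jacobian is therefore $j^t$. Its velocity is radial, with
$$\dot I=-\beta'I\,(1+o(1)|\zeta|),\qquad \operatorname{div}Y_t=-\beta'(1+o(1)|\zeta|). \tag{19}$$

The analytic map $\widetilde Q=\mathcal PD_1^{-1}$ preserves area and fixes $0$, where its linear part is a rotation. Since $D_1=\mathrm{id}+O(A)$, the iterates of $\widetilde Q$ converge to the flow of (17).

**KAM curves down to the centre.** Put $\varrho_\ell=2^{-\ell}\varrho_0$, and consider the rings $\varrho_{\ell+1}\le|\zeta|\le\varrho_\ell$. We claim that there are numbers $\epsilon_\ell$ with two properties. KAM curves of $\widetilde Q$ cover ring $\ell$ up to a relative area $\epsilon_\ell$. After rescaling by $\varrho_\ell$, their parametrizations are $\epsilon_\ell$-close in $C^1$ to uniformly parametrized circles. Moreover, these numbers satisfy
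$$\epsilon_\ell\to0\ \text{ for each }\ell,\qquad \epsilon_\ell\le C'\varrho_\ell^{1/3}, \tag{20}$$
where $C'$ is constant along the sequence.

Choose $t_0=1/|\omega(0)|$, and consider the iterate of $\widetilde Q$ of order $\lfloor t_0/\sqrt A\rfloor$. The first assertion in (20) follows from Theorem K, applied to this iterate outside arbitrarily small neighbourhoods of the zeros of $\omega'$.

For the second, the rotation angle of the iterate at $0$ tends to $\pm1$. It thus stays away from resonances of order at most four. Birkhoff's normal form [16] gives an analytic area-preserving change $\zeta+O(|\zeta|^2)$, with uniform bounds, that brings the iterate to
$$\zeta\mapsto\zeta\,e^{i(a_0+a_1|\zeta|^2)}+O(|\zeta|^4),\qquad a_1\to t_0\,\omega'(0)\ne0 .$$
On every sufficiently small ring, Theorem K applies in the variables $(I/\varrho_\ell^2,\chi)$, with $\delta=\varrho_\ell^2$ and $\eta\le C'\varrho_\ell$. This proves (20).

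We enlarge $\epsilon_\ell$ to absorb the errors $o(1)\varrho_\ell$ of (19). By dominated convergence, $\sum_\ell\epsilon_\ell\to0$.

**Flux through the rings.** Let $B$ be the complement of $B_n$ in the larger disc. Put
$$u=\int_0^1\mathbf 1_{D_tB}\,dt,\qquad \mathcal U(I)=\frac1\pi\int_{|\zeta|^2<I}u\;d^2\zeta .$$
Thus $0\le\mathcal U(I)\le I$.

Apply (11) to the interior of a KAM curve $\Gamma$ of ring $\ell$. The factor $\beta'$ in (19) cancels, and we get
$$\langle u\rangle_\Gamma=\frac{\mathcal U(|\zeta|^2)}{|\zeta|^2}+O(\epsilon_\ell)\qquad(\zeta\in\Gamma).$$
With $I_0=\varrho_{\ell+1}^2$, identity (10) now gives
$$\mathcal U(I)=\mathcal U(I_0)+\int_{I_0}^I\frac{\mathcal U(I')}{I'}\,dI'+O(\epsilon_\ell I_0),\qquad I_0\le I\le4I_0 .$$
Without the error term, the solution is proportional to $I$. Gronwall's inequality therefore yields
$$\left|\frac{\mathcal U(4I_0)}{4I_0}-\frac{\mathcal U(I_0)}{I_0}\right|\le C\epsilon_\ell .$$

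The fixed point attracts a neighbourhood, so $\mathcal U$ vanishes near $0$. The size of that neighbourhood plays no role. Summing over the rings,
$$\mathcal U(\varrho_0^2)\le C\varrho_0^2\sum_\ell\epsilon_\ell\longrightarrow0 .$$
Since $D_t\to\mathrm{id}$ in $C^1$, the area of $B$ in the disc $|\zeta|\le\varrho_0$ tends to zero. Such discs exhaust the ovoid. This proves (b), and Lemma 3. ∎

## 8 Fifth step: capture probability.

### 8.1 Capture probability for a random launch.

For $n\in\mathcal N$, define
$$m_n^0(p)=|\Lambda_n|\,\frac{T_n}{J_n}\,J(p)\,\mathbf 1_{p>p_n}.$$
Each of these functions is $O(\sqrt A)$, and there are $O(\lambda)$ of them.

Let $p\le\lambda E_+$ lie outside the bands. In (15) for $B_n$, keep only the contribution of $R_n$. Lemmas 1(b) and 3(b) give
$$m_{B_n}(p)\ge m_n^0(p)-C\epsilon\sqrt A. \tag{21}$$
In (15) for $B^*$, use Lemmas 1(c) and 3(a). They give
$$m_{B^*}(p)\le\sum_{n\in\mathcal N}m_n^0(p)+C\epsilon\lambda\sqrt A. \tag{22}$$

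The $B_n$ are disjoint subsets of $B^*$. Let $B^\circ$ be the complement in $B^*$ of their union over $\mathcal N$. We use $|x|=x+2\max(-x,0)$, bounding the first part by (22) and the second by (21). This yields
$$\Delta(p):=\sum_{n\in\mathcal N}|m_{B_n}(p)-m_n^0(p)|+m_{B^\circ}(p)\le C\epsilon\lambda\sqrt A .$$
Inside the bands, Lemma 2 still gives $\Delta\le CL\lambda\sqrt A$, and the bands have total height at most $CL\lambda\sqrt A$. Hence
$$\lambda^{-2}\int_{\lambda E_-}^{\lambda E_+}\Delta\,dp\le C\epsilon\sqrt A+CL^2A. \tag{23}$$

By (7), the law of the first point on the section is within $O(A)$, in total variation, of $\lambda^{-1}f(p/\lambda)\,dz$. Under the latter law, integration by parts shows that a set $B$ has probability
$$-\frac1\lambda\int_{E_-}^{E_+}m_B(\lambda E)\,\Big(\frac fT\Big)'(E)\,dE .$$
For $E_n\ge E_-$, replace $m_B$ by $m_n^0$. Since $J'=T$, this expression becomes
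$$\frac{|\Lambda_n|}{\lambda}\left[f(E_n)+\frac{T_n}{J_n}\int_{E_n}^{E_+}f\right],$$
which is $\pi_n$, by (18).

The event defining $P_{\rm other}$ is contained in $B^\circ$. So (23) bounds the left side of (5) by $CL^{-1/3}\sqrt A+CL^2A$, for all $A$ below a threshold depending only on $L$ and the fixed data. Letting $A\to0$ and then $L\to\infty$ proves the Theorem. ∎

### 8.2 Capture probability inside the annulus tangent to the ovoid.

This quantity allows a direct comparison with [5]. The depth of the well of $U$ is $2g(\sqrt{1-r^2}-r\arccos r)$. The half-height of the ovoid in $y$ is therefore
$$2\sqrt{g/w}\,\big(\sqrt{1-r^2}-r\arccos r\big)^{1/2}.$$

Suppose that $g_n$ and $1-r_n$ are bounded below by a positive constant. Launch the oscillator uniformly in the band of the section tangent to $\Lambda_n$. Since $L$ is arbitrary in Lemma 3, the probability of converging to a regime of order $n$ is
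$$P_{\rm annulus}=\frac{\Sigma(r_n)}{8\pi\big(\sqrt{1-r_n^2}-r_n\arccos r_n\big)^{1/2}}+o(1), \tag{24}$$
uniformly in $n$, $\lambda$ and $\beta$. As $r_n\to0$, the leading term tends to $2/\pi$, whereas the elliptic approximation of [5] gives $\pi/4$.

### 8.3 Capture probability at high frequency.

Let $\tau_E$ be the inverse of $\alpha_E$ on $[-T/4,T/4]$, and let $a_n$ be the amplitude at $E_n$. Using $\alpha_E(\tau+T/2)=-\alpha_E(\tau)$ and the variable $x=\lambda\alpha$, definition (2) becomes
$$k(E_n)=\int_{-\lambda a_n}^{\lambda a_n}\big[h(x)-(-1)^nh(-x)\big]\,e^{i\lambda\tau_{E_n}(x/\lambda)}\,dx .$$

Suppose that $h$ is even or odd. Then only odd $n$, respectively even $n$, contribute, as found in [5]. Put $v=\sqrt{2E}$ and $\hat h(t)=\int h(x)e^{itx}dx$.

As $\lambda\to\infty$, we have $\lambda\tau_E(x/\lambda)\to x/v$, uniformly in $E$ for each $x$. By dominated convergence, $g_n-g_\infty(E_n)\to0$ uniformly over the contributing resonances, where
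$$g_\infty(E)=2\,|\hat h(1/v)|.$$
These resonances are spaced by $(1+o(1))\,4\pi/(\lambda|T'|)$ in energy. Sums of (4) against continuous functions are thus Riemann sums, and the Theorem gives the following limit law.

**Corollary.** *Let $h$ be even or odd. Let $A\to0$, $\lambda\to\infty$ and $2\beta\lambda/A\to q_0\in[0,\infty)$, with no other relation between the parameters. Then $A^{-1/2}\sum_nP_n\delta_{E_n}$ converges weakly on $[E_-,E_+]$ to the measure with density*
$$\frac{\sqrt{g_\infty|T'|}}{8\pi^2}\;\Sigma\Big(\frac{q_0J}{g_\infty}\Big)\left[f(E)+\frac TJ\int_E^{E_+}f\right], \tag{25}$$
*taken as zero where $g_\infty=0$.*

For the two oscillators of Section 2.1, a residue calculation gives
$$\text{Type B:}\qquad g_\infty=\frac{2\pi}{\kappa v}\,e^{-1/(v\sqrt\kappa)},$$
$$\text{Type A:}\qquad g_\infty=\frac{\pi}{4\kappa^{3/2}v}\Big(1+\frac1{v\sqrt\kappa}\Big)e^{-1/(v\sqrt\kappa)} .$$

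## 9 Future

The proof gives no rate in (5), so it does not say how small $A$ must be for a given device. For fixed $\lambda$ it gives the leading term of each $P_n$. For large $\lambda$ it controls the sum of the errors, and a bound $o(\sqrt A/\lambda)$ on each one remains open. Finally, the Theorem places all limit points of $P_n$ as $\beta\to0$ within $o(\sqrt A)$ of an explicit value. Whether that limit exists at fixed $A$, as conjectured in [13] for a related oscillator, is not settled here.
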